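\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title[Smallest value sets and the larger sieve]{The smallest value sets of polynomials modulo primes and the exponent in the larger sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How small can the value set modulo primes of an integer polynomial of degree at most $d$ be? We show that the least possible average density has order of magnitude $(\log_3d\,\log_4d\cdots)^2/(\log d\,(\log_2d)^2)$, where $\log_j$ is the $j$-fold logarithm. If the value set is to be small modulo all large primes, the least density is asymptotic to $(\log 6300)/(8\log d)$. Both results are unconditional. Assuming the inverse sieve conjecture, we then find, up to a constant factor, the largest size of a subset of $[N]$ occupying at most $(\alpha+o(1))p$ classes modulo every prime $p$. It is $N^{1/D(\alpha)}$ for an integer $D(\alpha)$, and $D(\alpha)=6300^{(1+o(1))/(8\alpha)}$ as $\alpha\to0$.
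\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $[N]=\{1,\dots,N\}$. Fix $\alpha\in(0,1)$ and consider sets $X\subset[N]$ with
\begin{equation}\label{eq:ill}
|X\bmod p|\le(\alpha+o(1))p\quad\text{for every }p,
\end{equation}
where $o(1)$ is a fixed function of $p$ tending to zero. Gallagher's larger sieve \cite{Gal} gives $|X|\le N^{\alpha+o(1)}$, and the squares show that this is sharp for $\alpha=1/2$. The inverse sieve conjecture \cite{HV,GH} predicts that all large examples come from polynomials. To find the correct exponent for smaller $\alpha$, one should therefore ask how small the value set of a polynomial can be modulo primes.

For nonconstant $f\in\Z[x]$ put $\alpha_p(f)=|f(\F_p)|/p$ and
\[
\alpha(f)=\lim_{Q\to\infty}\frac1{\pi(Q)}\sum_{p\le Q}\alpha_p(f),\qquad
\alpha^+(f)=\limsup_{p\to\infty}\alpha_p(f).
\]
Shao \cite[Theorem 1.4]{Sha} proved that $\alpha(f)\ge1/\tau(d)$ for $f$ of degree $d$, where $\tau$ is the divisor function. This bound can be as small as $d^{-c/\log\log d}$. He also found iterated quadratics with $\alpha(f)\ll1/\log d$, and left open whether the bound or the example is best possible. We know of no later improvement of either, and our first result shows that neither is optimal. Write $\log_1x=\max(1,\log x)$ and $\log_{j+1}x=\log_1(\log_jx)$, so that $\log_jx=1$ for all large $j$.

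\begin{theorem}[Smallest average density]\label{thm:average}
For $d\ge2$,
\[
\min_{1\le\deg f\le d}\alpha(f)\asymp\frac{(\log_3d\cdot\log_4d\cdot\log_5d\cdots)^2}{\log d\,(\log_2d)^2},
\]
with absolute implied constants.
\end{theorem}

Since \eqref{eq:ill} concerns every prime, the quantity that governs the sieve is $\alpha^+(f)$. For this we obtain an asymptotic formula.

\begin{theorem}[Smallest density at all large primes]\label{thm:all}
As $d\to\infty$,
\[
\min_{1\le\deg f\le d}\alpha^+(f)\sim\frac{\log6300}{8\log d}.
\]
\end{theorem}

Let $D(\alpha)$ be the least degree of a nonconstant $f\in\Z[x]$ with $\alpha^+(f)\le\alpha$. Theorem \ref{thm:all} says that
\[
D(\alpha)=(6300^{1/8}+o(1))^{1/\alpha}\quad(\alpha\to0),\qquad 6300^{1/8}=2.9848\ldots.
\]

\begin{theorem}[The exponent in the larger sieve]\label{thm:sieve}
Let $\alpha\in(0,1)$. For a suitable function $o(1)$ and all large $N$, there is a set $X\subset[N]$ satisfying \eqref{eq:ill} with $|X|\gg N^{1/D(\alpha)}$. If Conjecture \ref{conj:inverse} holds, then every $X\subset[N]$ satisfying \eqref{eq:ill} has
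\[
|X|\ll N^{1/D(\alpha)}.
\]
The implied constants depend only on $\alpha$ and the function $o(1)$.
\end{theorem}

Conjecture \ref{conj:inverse} is the form of the inverse sieve conjecture assumed in \cite[Theorem 1.5]{Sha}, where the exponent obtained is of the shape $\alpha^{c\log\log(1/\alpha)}$. We have not been able to remove this hypothesis. It is used only for the upper bound in Theorem \ref{thm:sieve}.

We mention the earlier work closest to our methods. Value sets are linked to Galois groups by a theorem of Cohen \cite{Coh}. Bounding them by counting factors of $f(x)-f(y)$, and applying the inverse conjecture repeatedly, are the two ideas of \cite{Sha}, and we use both. Our count of factors rests on the structure theory of Schur rings over cyclic groups \cite{LM,EP}, and on Ritt's theory as developed by Zieve and M\"uller \cite{ZM}, from whom we take the device of merging adjacent power and Chebyshev factors. Schur rings were applied to polynomial monodromy in \cite{PM}. The use of wreath products for generic compositions goes back to Odoni \cite{Odo}; see \cite{Juu} for value sets of iterates. The fixed point martingale is due to Jones \cite{Jon}. It has mainly served to show that fixed points are rare, as in \cite{FR}, whereas we need a bound in the other direction. Independence between the fibres of a composite polynomial, which we need in an approximate form, is studied in \cite{KNR,BKN}.

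Section \ref{sec:statements} translates the problem into group theory and states two theorems on monodromy groups. After preparations in Section \ref{sec:blocks}, these are proved in Sections \ref{sec:count} and \ref{sec:martingale}. We complete the proof of Theorem \ref{thm:all} in Section \ref{sec:examples}, and prove Theorems \ref{thm:average} and \ref{thm:sieve} in Sections \ref{sec:average} and \ref{sec:sieve}. Section \ref{sec:remarks} contains two remarks.

\section{Monodromy statements and proof strategy}\label{sec:statements}

Let $f\in\Q[x]$ have degree $d$. Multiplying $f$ by a nonzero constant affects only finitely many primes, so suppose that it is monic. Put $t=s^d$ and $\zeta=e^{2\pi i/d}$. There is a unique series $y(s)\in s+\Q[[1/s]]$ with $f(y(s))=t$. We label the roots of $f(y)-t$ by $y_j=y(\zeta^js)$, $j\in\Z/d\Z$. The monodromy group $G=\Mon(f)$ is the Galois group of $f(y)-t$ over $\C(t)$. It acts on $\Z/d\Z$, and it contains all translations, because of the substitution $s\mapsto\zeta s$.

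For $a\in\widehat\Z^\times$, let $\sigma_a$ be an automorphism of $\C$ raising roots of unity to the power $a$. Acting on coefficients, it permutes the roots by $\mu_a:j\mapsto aj$. Thus $\mu_a$ normalizes $G$, and $\mu_aG$ is the set of permutations induced by the extensions of $\sigma_a$ to the splitting field that fix $t$. (This is Fried's branch cycle argument.) Let $\xi_{f,a}$ be the number of fixed points of a uniformly random element of $\mu_aG$, and put
\[
\alpha(f;a)=\prob(\xi_{f,a}>0),\qquad m(f;a)=\E\,\xi_{f,a}^2.
\]
These depend only on $a\bmod d$.

A \emph{suborbit} is an orbit of the stabilizer of $0$ in $G$. By Burnside's lemma for cosets, $\E\,\xi_{f,a}=1$, and $m(f;a)$ is the number of suborbits $B$ with $aB=B$. Equivalently, it is the number of irreducible factors of $f(x)-f(y)$ in $\C[x,y]$ fixed up to scalars by $\sigma_a$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
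\alpha(f;a)\ge1/m(f;a).
\end{equation}

A rational polynomial has \emph{height at most $H$} if it equals $f^*/A$, where the positive integer $A$ and the coefficients of $f^*\in\Z[x]$ are at most $H$ in absolute value.

\begin{lemma}\label{lem:reduction}
If $f\in\Q[x]$ has degree $d\ge1$ and height at most $H$, where $H\ge2$, then $\alpha_p(f)=\alpha(f;p)+O_d(p^{-1/2})$ for all but $O_d(\log H)$ primes $p$.
\end{lemma}

\begin{proof}
We may take $f$ monic. The resolvent
\[
R=\prod_{g\in G}\Big(Y-\sum_ju_jy_{g(j)}\Big)\in\Q(\zeta)[t,Y,u_1,\dots,u_d]
\]
is absolutely irreducible. It divides the corresponding product over $S_d$, which has height $H^{O_d(1)}$. By the quantitative Noether theorem \cite[Lemma 3.5]{Sha}, $R$ remains absolutely irreducible modulo a prime above $p$, for all but $O_d(\log H)$ primes $p$. Discard also the primes $p\le d$ and those dividing a denominator of $f$. Then $y(s)$ is $p$-integral by Hensel's lemma, and the reductions of the $y_j$ label the roots of $f(y)-t$ in characteristic $p$. Irreducibility of $R$ shows that the Galois group over $\overline\F_p(t)$ is again $G$. Frobenius acts on the coefficients of the series, inducing $\mu_p$. Cohen's theorem (\cite{Coh}, see \cite[Lemma 5.1]{Sha}) states that $\alpha_p(f)$ is, up to $O_d(p^{-1/2})$, the proportion of elements with a fixed point in the Frobenius coset. This coset is $\mu_pG$.
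\end{proof}

It follows that $\alpha(f)$ is the mean, and $\alpha^+(f)$ the maximum, of $\alpha(f;a)$ over $a$. Put
\[
\rho=16/\log6300=1.8289\ldots.
\]

\begin{theorem}[Counting factors]\label{thm:count}
Let $f\in\Q[x]$ have degree $d\ge2$.
\begin{enumerate}
\item There are divisors $m_1,\dots,m_l\ge2$ of $d$, with product at most $d^3$, such that for all $a\equiv5\pmod8$,
\[
m(f;a)\le\sum_{i=1}^l\big((a-1,m_i)+(a+1,m_i)\big)+O(\log d).
\]
\item There is an $a$ with $(a-1,d)\le12$, $(a+1,d)\le12$ and $m(f;a)\le1+\rho\log d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gaining a factor of two]\label{thm:two}
If $f\in\Q[x]$ has degree $d$, and $(a-1,d)\le12$ and $(a+1,d)\le12$, then
\[
\alpha(f;a)^{-1}\le\tfrac12m(f;a)+o(\log d)
\]
as $d\to\infty$, uniformly in $f$ and $a$.
\end{theorem}

Theorems \ref{thm:count}(2) and \ref{thm:two} give $\alpha^+(f)\ge(2-o(1))/(\rho\log d)$, which is the lower bound in Theorem \ref{thm:all}.

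Here is the idea of the proofs. Each factor of $f(x)-f(y)$ can be charged to one indecomposable constituent of $f$, and whether it is fixed by $\sigma_a$ is decided by a congruence $a\equiv\pm1$. One can avoid most of these congruences, but not those modulo divisors of $12$. What remains is a game between $f$ and the class of $a$ modulo $12$. The best polynomials use constituents of degrees $5$, $6$ and $7$ in the ratio $2:2:1$, and $6300=5^2\cdot6^2\cdot7$.

Theorem \ref{thm:two} is an analogue of Kolmogorov's estimate for the survival probability of a critical branching process. The difficulty is that different fibres of an arbitrary composite polynomial need not behave independently. We show that enough independence always remains.

\section{Decompositions of a polynomial}\label{sec:blocks}

We recall the dictionary of \cite[Sections 2 and 3]{ZM}. Every $G$-invariant partition of $\Z/d\Z$ consists of the cosets of a subgroup. We call these subgroups \emph{blocks}. They are unions of suborbits, and form a distributive lattice under sum and intersection. Blocks $L\le U$ correspond to a decomposition $f=u\circ v\circ w$ over $\C$ with $\deg w=|L|$ and $\deg v=|U/L|$. We call $U/L$ a \emph{section}. Its monodromy group $\Mon(U/L)=\Mon(v)$ is the group induced on $U/L$ by the stabilizer of $U$. For blocks $A,B$ we have
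\[
A/(A\cap B)\cong(A+B)/B,
\]
in the sense that the monodromy groups are isomorphic permutation groups \cite[Theorem 2.13]{ZM}.

Let $T_n$ be the Chebyshev polynomial, with $T_n(z+z^{-1})=z^n+z^{-n}$. A section of order $n$ is a \emph{power} if its monodromy group consists of the translations. It is \emph{Chebyshev} if $n\ge3$ and the group consists of the maps $x\mapsto\pm x+b$. Equivalently, $v$ is $x^n$, respectively $T_n$, up to composition with linear polynomials on both sides. In either case we call the section, and $v$, \emph{special}. All subgroups of a special section are blocks, and all its subquotients are special, of the same kind if their order is at least $3$. Sections of order at most $3$ are special.

\begin{lemma}\label{lem:RH}
If $\deg u=n$ and $S\subset\C$ is finite, then $u^{-1}(S)$ contains at least $(|S|-2)n+2$ simple points. If $|S|=2$ and equality holds, then $u$ is special.
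\end{lemma}

\begin{proof}
The multiplicities $e_x$ satisfy $\sum_x(e_x-1)=n-1$, so the multiple points have total multiplicity at most $2n-2$. In the case of equality they are all double and lie over $S$. If $|S|=2$, then $\Mon(u)$ is generated by two elements of order at most $2$ whose product is an $n$-cycle, so $u$ is special.
\end{proof}

\begin{lemma}\label{lem:ritt}
All subgroups in this statement are blocks.
\begin{enumerate}
\item Let $L=A\cap B$. Either $(A+B)/L$ is special, or one of $A/L$, $B/L$ is a power and the other is non-special and of larger order.
\item If $A/M$ and $B/M$ are special, so is $(A+B)/M$. If $M/A$ and $M/B$ are special, so is $M/(A\cap B)$.
\item \emph{(Gluing.)} Let $L\le A\le B\le U$. If $B/L$ and $U/A$ are special and $|B/A|\ge3$, then $U/L$ is special.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $A/L$ and $B/L$, whose orders are coprime, are nontrivial. Ritt's second theorem \cite[Theorem 2.17]{ZM} states that, up to linear changes, the two resulting decompositions of $(A+B)/L$ are $T_m\circ T_n=T_n\circ T_m$ or
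\[
x^r\circ g=x^jh(x)^r\circ x^r,\qquad g=x^jh(x^r),\quad(j,r)=1,\quad r\ge2.
\]
Consider the second case. If $g$ is not special, then $h$ is nonconstant and $\deg g>r$. Suppose that $g$ is special. Its sets of critical points and of critical values are invariant under multiplication by $r$th roots of unity. If $g$ is a power, it is therefore a monomial. If it is Chebyshev, then $r=2$ and its two critical values are opposite. Since $T_n^2=T_{2n}+2$, in both cases $g^r$ is special.

(2) Each Sylow subgroup of $(A+B)/M$ lies in $A/M$ or $B/M$, so is special. Add these one at a time, using (1). For the second assertion argue in the same way with the largest $p$-quotients of $M/(A\cap B)$.

(3) Write the section as $u\circ v\circ w$, with $u\circ v$ and $v\circ w$ special and $n=\deg v\ge3$. If $v$ is a power with critical point $c$, then $w$ is totally ramified over $c$ and $u$ is totally ramified at $v(c)$, so the composite is a power. Otherwise normalize $v=T_n$. A linear $\ell$ with $T_n\circ\ell=\ell'\circ T_n$ for some linear $\ell'$ must preserve $\{\pm2\}$, the set of simple preimages of the critical values, so $\ell=\pm x$. A decomposition with given degrees is unique up to linear changes. Hence $u=\ell_1\circ T_m$ and $w=\pm T_k\circ\ell_2$ with $\ell_1,\ell_2$ linear, and the composite is Chebyshev.
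\end{proof}

\begin{lemma}\label{lem:affine}
A section whose monodromy group has a cyclic regular normal subgroup is special.
\end{lemma}

\begin{proof}
The orbits of any subgroup of this cyclic group form an invariant partition. By Lemma \ref{lem:ritt}(2) we may thus assume that the order is $q=p^j>2$, and that the group consists of maps $x\mapsto cx+b$ of $\Z/q\Z$. It is generated by inertia elements at the finite critical values, whose product is a $q$-cycle. If one of them is a $q$-cycle, the section is a power. Assume not, and recall that $cx+b$ is a $q$-cycle exactly when $p\nmid b$ and $c\equiv1\pmod p$, with $c\equiv1\pmod4$ if $p=2$.

If $p$ is odd, transitivity modulo $p$ forces two generators to have $c\not\equiv1\pmod p$. Each has just one fixed point. If $p=2$, some generator has $b$ odd. It has no fixed point and has $c\equiv-1\pmod4$. As the product is a $q$-cycle, a second generator has $c\equiv-1\pmod4$, and it has at most two fixed points. In both cases Lemma \ref{lem:RH} applies.
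\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

\subsection{The shape of a suborbit}
The suborbits are the basic sets of a Schur ring over $\Z/d\Z$. For a suborbit $B\ne\{0\}$ we always write
\[
U=\langle B\rangle,\qquad L=\{x:B+x=B\}.
\]
These are blocks \cite[Chapter IV]{Wie}. We use the following structure theorem, due to Leung and Man \cite{LM} and, in this form, to Evdokimov and Ponomarenko \cite[Theorem 4.1]{EP}: a Schur ring over a finite cyclic group is either a proper generalized wreath product, or a tensor product of a normal Schur ring and Schur rings of rank $2$.

For a section $Z$, the first alternative means that there are blocks $0\ne L_1\le U_1\ne Z$ such that every suborbit outside $U_1$ is a union of $L_1$-cosets. In the second, $Z$ is a direct product of blocks, and its suborbits are the products of suborbits of the factors. The translations are normal in the monodromy group of one factor, and the other factors are doubly transitive.

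\begin{lemma}\label{lem:shape}
One of the following holds.
\begin{enumerate}
\item[(i)] $U/L$ is special, and $B/L$ is $\{c\}$ (for a power) or $\{\pm c\}$ (for a Chebyshev section), where $c$ is a generator.
\item[(ii)] $U/L$ is a product of blocks $C\times R$, where $C$ is a power and $R$ is primitive and non-special. Moreover $B/L=\{c\}\times(R\setminus\{0\})$, where $c$ generates $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The suborbit $B/L$ generates $U/L$ and is invariant under no nonzero translation, so the first alternative is impossible for $U/L$. In the second, the normal factor is special by Lemma \ref{lem:affine}. By Lemma \ref{lem:ritt} the product $C$ of all special factors is special, at most one factor is non-special, and if there is one then $C$ is a power.
\end{proof}

In particular $B$ contains a generator of $U$. The suborbits generating $U$ are therefore the multiples of $B$ by units, and $L$ depends only on $U$. We shall often use the following fact about blocks $M\le U$:
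\begin{equation}\label{eq:radical}
\text{if $U/M$ is special and $|U/M|\ne4$, then $L\le M$.}
\end{equation}
Indeed, the image of $B$ in $U/M$ is $\{c\}$ or $\{\pm c\}$ with $c$ a generator, and such a set is invariant under a nonzero translation only if $c$ has order $4$.

\subsection{Layers}
A \emph{layer} is a nonzero block $J$ that is not a sum of smaller blocks. It has a unique maximal proper subblock $J^-$. Put $\deg J=|J/J^-|$, and call $J$ special if $J/J^-$ is special; in that case $\deg J$ is prime. Every block is a sum of layers, and a layer contained in a sum of blocks lies in one of them. If $J$ is a layer and a nontrivial section $J/M$ is special, then $|J/M|$ is a power of $\deg J$.

List the layers as $J_1,J_2,\dots$ in increasing order of size, and put $W_0=0$ and $W_i=J_1+\dots+J_i$. Then $J_i\cap W_{i-1}=J_i^-$, so $\prod_i\deg J_i=d$. We say that $B$ and $U$ \emph{belong to} $J_i$ if $J_i$ is the largest layer contained in $U$, that is, if $J_i\le U\le W_i$.

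\begin{lemma}\label{lem:layers}
Let $J=J_i$ and $W=W_i$.
\begin{enumerate}
\item The section $W/J$ is special, and its order is prime to $\deg J$.
\item If $J$ is not special, then $r=|W/J|<\deg J$, and $a$ fixes at most $(a-1,r)$ suborbits belonging to $J$.
\item If $J$ is special, then so is $W/J^-$. For each $B$ belonging to $J$, the section $U/L$ is special and $L\le J^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j<i$, the section $J_j/(J_j\cap J)$ is smaller than $J/(J_j\cap J)$, so it is special by Lemma \ref{lem:ritt}(1). Thus each $(J_j+J)/J$ is special, and so is their sum $W/J$. Coprimality follows from $W/J^-=J/J^-\times W_{i-1}/J^-$.

(2) By Lemma \ref{lem:ritt}(1), $W/J\cong W_{i-1}/J^-$ is a power of order less than $\deg J$. Let $B$ belong to $J$. If $J\le L$, then $U=L+(U\cap W_{i-1})$, so $B$ meets $W_{i-1}$ and hence lies in it, which is absurd. Therefore $(J+L)/L$ has a quotient isomorphic to $J/J^-$, and we are in case (ii) of Lemma \ref{lem:shape}. Since $U/J$ is a power, $B$ lies in a single coset of $J$. Hence $L\le J$ and $R\le J/L$. As $J$ is a layer, $J/L=R$. So $e=|C|=|U/J|$ divides $r$ and determines $U$. There are $\phi(e)$ suborbits generating $U$, and they are fixed exactly when $e\mid a-1$. Sum over $e$.

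(3) The section $W/J^-$ is special by Lemma \ref{lem:ritt}(2). A primitive quotient $U/M$ is a quotient of $U/J$ if $J\le M$, and is isomorphic to $J/J^-$ otherwise. So it is special, which excludes case (ii). Finally $|U/J^-|\ne4$ by (1), and \eqref{eq:radical} gives $L\le J^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(1)]
There are $O(\log d)$ layers. A non-special one contributes at most $(a-1,r)$, and the product of these numbers $r$ is at most $d$.

Let $B$ belong to a special layer $J=J_i$. If $|U/J^-|=2$, then $U=J$ and $|U/L|$ is a power of $2$. As $a\equiv5\pmod8$, at most two such suborbits are fixed for each $J$. Otherwise gluing shows that $W_i/L$ is special. Let $M_i$ be the smallest block with $W_i/M_i$ special, which exists by Lemma \ref{lem:ritt}(2). Then $B$ is a union of cosets of $M_i$ in $W_i$.

Discard the index $i$ if $M_j\le M_i$ for some $j>i$. Each remaining $B$ is the full preimage of a suborbit of $W_i/M_i$ for some retained $i$. A special section of order $m$ has at most $(a-1,m)+(a+1,m)$ fixed suborbits. It therefore suffices to show that $\prod|W_i/M_i|\le d^2$, the product being over retained indices.

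Let $i<j$ be retained, and suppose that $|W_i|>2|M_j|$. Put $A=W_i\cap M_j$. The section $W_i/A\cong(W_i+M_j)/M_j$ is special, so $M_i\le A$. Also $|W_i/A|>2|M_j/A|$, so $(W_i+M_j)/A$ is special by Lemma \ref{lem:ritt}(1). Glue this section to $W_i/M_i$, and then to $W_j/M_j$. Both overlaps have order $|W_i/A|\ge3$, so $W_j/M_i$ is special. Then $M_j\le M_i$, a contradiction. Hence
\[
|W_j/M_j|\le2|W_j/W_i|\le|W_j/W_i|^2,
\]
and the product over consecutive retained indices telescopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(2)]
Define $\theta_1,\theta_2,\theta_3$ by
\[
2+2\theta_1=\rho\log5,\qquad 2+4\theta_2=\rho\log7,\qquad 3+2\theta_3=\rho\log6.
\]
They are approximately $0.4718$, $0.3897$ and $0.1385$, and their sum is exactly $1$ by the definition of $\rho$. Choose $a\equiv2\pmod p$ for all $p\ge5$, and let $a\equiv5$, $43$ or $11\pmod{72}$ with probabilities $\theta_1$, $\theta_2$, $\theta_3$. The largest integers dividing $a-1$ and $a+1$ are then $(4,6)$, $(6,4)$ and $(2,12)$ respectively.

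The \emph{weight} of $U$ is the expected number of fixed suborbits generating $U$. For special $U/L$, the nonzero weights are as follows.
\[
\begin{array}{c|cccc|ccc}
&\multicolumn{4}{c|}{\text{power}}&\multicolumn{3}{c}{\text{Chebyshev}}\\
|U/L|&2&3&4&6&3&6&12\\\hline
\text{weight}&1&2\theta_2&2\theta_1&2\theta_2&1&1&2\theta_3
\end{array}
\]
(The Chebyshev case of order $4$ does not occur, by the definition of $L$.) All entries are at most $1$. Let $\operatorname{wt}(J)$ be the total weight belonging to $J$. It suffices to prove that
\begin{equation}\label{eq:budget}
\sum_J\operatorname{wt}(J)\le\rho\sum_J\log\deg J.
\end{equation}

\emph{Non-special layers.} Here $\deg J\ge\max(4,r+1)$. According as $(r,12)=1,2,3,4,6,12$, Lemma \ref{lem:layers}(2) bounds $\operatorname{wt}(J)$ by
\[
1,\quad2,\quad1+2\theta_2,\quad2+2\theta_1,\quad2+4\theta_2,\quad2+2\theta_1+4\theta_2.
\]
The first three are less than $\rho\log4$, the next two equal $\rho\log5$ and $\rho\log7$, and the last is less than $4.51<\rho\log13$. So $\operatorname{wt}(J)\le\rho\log\deg J$.

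\emph{Special layers of degree at least $3$.} Those of degree at least $5$ have weight zero. Next we note that for blocks $A\le U$,
\begin{equation}\label{eq:cheb}
\text{if $U/L$ is Chebyshev and $|(A+L)/L|\ge3$, then $L\le A$.}
\end{equation}
Indeed, $A/(A\cap L)$ is Chebyshev, so $(A+L)/(A\cap L)$ is special by Lemma \ref{lem:ritt}(1). By gluing, $U/(A\cap L)$ is special. If $L\not\le A$, this contradicts \eqref{eq:radical}.

Let $\deg J=3$. A block $U$ of nonzero weight belonging to $J$ has $|J/L|=3$ and $|U/J|\in\{1,2,4\}$. In the last case $U/L$ is Chebyshev. A layer $A\le U$ not contained in the subgroup of index $2$ then has $|A|\ge4|L|>|J|$ by \eqref{eq:cheb}, which is impossible. Thus $\operatorname{wt}(J)\le2<\rho\log3$.

\emph{Layers of degree $2$.} The block $U=J$ has weight at most $1<\rho\log2$. The only other block that can contribute is the one with $|U/J|=3$. Suppose that it belongs to $J$ and has nonzero weight. We shall find a partner layer which absorbs the excess. Choose a layer $A\le U$ not contained in $J$. Then $A/(A\cap J)$ has order $3$, so $\deg A=3$. The special section $A/(A\cap L)\cong(A+L)/L$ also has order $3$, since this order is a power of $3$ dividing $12$. Moreover $|A|<|J|$.

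If $U/L$ is Chebyshev, then $|A|=3|L|$ by \eqref{eq:cheb}. Hence $|J|=4|L|$ and $|U/L|=12$. We take $A$ as the partner of $J$, and have
\[
\operatorname{wt}(J)+\operatorname{wt}(A)\le3+2\theta_3=\rho\log(\deg J\deg A).
\]

Otherwise $U/L$ is a power of order $6$. Then $|A|<|J|=2|L|$, so $L\not\le A$. Let $I$ be maximal among the layers contained in $L$ but not in $A$, and let $V$ be the sum of all other layers in $L+A$. Then $I+V=L+A$ and $I\cap V=I^-$. If $I$ were special, then $(L+A)/V$ would be special, and so would $(L+A)/(L\cap V)$. Gluing would make $U/(L\cap V)$ special, contrary to \eqref{eq:radical}. So $I$ is not special, and $(L+A)/I\cong V/I^-$ is a power. Gluing shows that $U/I$ is special, and \eqref{eq:radical} gives $I=L$.

Write $I=J_i$. The order of $W_i/I$ is odd, since otherwise $W_i$ would contain the subgroup of order $2|I|$, which is the larger layer $J$. Hence $\operatorname{wt}(I)\le1+2\theta_2$. We take $I$ as the partner of $J$, and have
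\[
\operatorname{wt}(J)+\operatorname{wt}(I)\le2+4\theta_2=\rho\log7<\rho\log(\deg J\deg I).
\]

A special partner has order $3|J|/4$, and a non-special partner has order $|J|/2$. So distinct layers have distinct partners, and \eqref{eq:budget} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:martingale}

Throughout this section $(a\pm1,d)\le12$. We shall use the following observation. If a normal subgroup $P$ of the monodromy group of a section contains the translations, then every $P$-invariant partition comes from a block. Indeed, such a partition is determined by the size of its parts, so it is preserved by the normalizer of $P$.

\subsection{A martingale with bounded variances}
Call a section \emph{elementary} if it is special or primitive. Its \emph{depth} $\delta(A/B)$ is the least length of a chain of blocks from $B$ to $A$ with elementary steps. Intersecting such a chain with a block, or adding a block to it, gives another such chain. Hence depth does not increase on passing to subsections, and
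\[
\delta(W/(A\cap B))\le\delta(W/A)+\delta(W/B)\qquad(A,B\le W).
\]
Define $\Z/d\Z=L_0>L_1>\dots>L_\ell=0$ by letting $L_{n+1}$ be the intersection of all blocks $A\le L_n$ with $L_n/A$ elementary. By Lemma \ref{lem:ritt}, the special quotients of $L_n$ combine into one special quotient, and at most one primitive quotient is non-special. This gives the first assertion below, and the second follows by induction on $j$:
\begin{equation}\label{eq:series}
\delta(L_n/L_{n+1})\le2;\qquad \delta(L_n/A)\le j\ \Longrightarrow\ A\ge L_{n+j}.
\end{equation}
Here $L_i=0$ for $i>\ell$. The same construction performed upwards from $0$ gives, for each $j$, a block of depth at most $2j$ containing all blocks of depth at most $j$.

Let $g$ be uniform in $\mu_aG$. Let $\xi_n$ be the number of $L_n$-cosets fixed by $g$, and let $\cF_n$ be the $\sigma$-algebra generated by its action on these cosets. The kernel $K_n$ of the action of $G$ on them is transitive on each coset. So $(\xi_n)$ is a martingale, with $\xi_0=1$ and $\xi_\ell=\xi_{f,a}$. Put
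\[
\Delta_n=\xi_{n+1}-\xi_n,\qquad \nu_n=\E\Delta_n^2,\qquad\text{so that}\quad\sum_n\nu_n=m(f;a)-1.
\]
When studying $\Delta_n$, we pass to the quotient by $L_{n+1}$ and so assume $L_{n+1}=0$.

\begin{lemma}\label{lem:variance}
We have $\nu_n\ll1$.
\end{lemma}

\begin{proof}
We first show that a block $V$ contains at most $12^{\delta(V)}$ fixed suborbits. This number is the second moment of the number of fixed points on $\mu_a\Mon(V)$. Reveal a random element along a chain with elementary steps. Given its action on the cosets of one term $A$, let $Y$ be the number of fixed cosets of the next term $A'$ inside a given fixed $A$-coset. By Cauchy--Schwarz it suffices to show that $\E Y^2\le12$.

If $A/A'$ is special, the element acts there as $x\mapsto\pm ax+b$, so $Y\le12$, while $\E Y=1$. In any case it is uniform on a coset of a group $P\trianglelefteq\Mon(A/A')$ containing the translations. If $A/A'$ is primitive, then so is $P$. By the Burnside--Schur theorem \cite{Wie}, either $P$ is doubly transitive, and $\E Y^2=2$, or $P$ has prime degree and the translations form a normal Sylow subgroup. In the latter case $A/A'$ is special by Lemma \ref{lem:affine}.

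Now $\nu_n$ is at most the number of fixed suborbits that are not unions of $L_n$-cosets. Let $B\ne\{0\}$ be one of these, so that $L\not\ge L_n$. If $n\ge1$, then $L_{n-1}/(L\cap L_{n-1})$ is not special, so $L/(L\cap L_{n-1})$ is a power. Thus $\delta(L)\le1+\delta(L_{n-1})\le5$, and $\delta(U)\le7$ by Lemma \ref{lem:shape}. For $n=0$ this last bound is trivial. So all these suborbits lie in one block of depth at most $14$.
\end{proof}

\subsection{Approximate independence}
Let $n\ge22$, and put $W=L_{n-22}$ and $K=K_{n-22}$. Suppose that $|W|\le Q$. The letter $\beta$ will denote a coset of $W$, and $K(\beta)\trianglelefteq K$ its pointwise stabilizer in $K$. If $M\trianglelefteq K$, then by the observation above the orbits of $M$ on $\beta$ are the cosets of a block $O_\beta(M)\le W$. Put $\delta_\beta(M)=\delta(W/O_\beta(M))$.

\begin{lemma}\label{lem:pairs}
For each $\beta'$, only $O_Q(1)$ cosets $\beta$ have $\delta_\beta(K(\beta'))>2$.
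\end{lemma}

\begin{proof}
If $A=O_\beta(K(\beta'))$, the action of $K$ on the set $\beta/A$ of $A$-cosets in $\beta$ factors through $K/K(\beta')$, which has order at most $Q!$. There are therefore $O_Q(1)$ possibilities for $A$ and the isomorphism class of this $K$-set. It remains to show that if $\delta(W/A)>2$, then at most $Q$ of the $K$-sets $\beta/A$ lie in any one class.

Having the same stabilizer in $K$ is a $G$-invariant equivalence relation on the $A$-cosets, so it is congruence modulo a block $V\ge A$. Each isomorphism class then has $|(V+W)/W|$ members. The automorphisms of the $K$-set $W/A$ commute with all translations, so they are translations, namely those by $(V\cap W)/A$. They are normalized by $\Mon(W/A)$. By Lemma \ref{lem:affine}, $(V\cap W)/A$ is special. Hence $W/(V\cap W)$ is not, and Lemma \ref{lem:ritt}(1) gives $|V/(V\cap W)|<Q$.
\end{proof}

\begin{lemma}\label{lem:commutator}
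If $M,M'\trianglelefteq K$, then $\delta_\beta([M,M'])\le\delta_\beta(M)+\delta_\beta(M')+8$.
\end{lemma}

\begin{proof}
Conjugating by a translation, take $\beta=W$. For a section $Z=A/B$ inside $W$, let $P(Z)$ be the group induced on $Z$ by the stabilizer of $A$ in $K$. It is normal in $\Mon(Z)$ and contains the translations. On the section
\[
Z=(O_\beta(M)\cap O_\beta(M'))/O_\beta([M,M']),
\]
the groups $M$ and $M'$ induce commuting transitive normal subgroups of $P(Z)$, and these must be regular. It therefore suffices to prove that $\delta(Z)\le8$ whenever $P(Z)$ has a regular normal subgroup $R$. The orbits of a characteristic subgroup $R_1$ of $R$ split $Z$ into two sections with the same property, for the groups $R_1$ and $R/R_1$. Let $\gamma$ generate the translations of $Z$, and write $P=P(Z)$.

If $R$ is cyclic, then $[P,P]\le R$ is cyclic, semiregular and normal in $\Mon(Z)$. On the set of its orbits $P$ induces an abelian group containing the translations, hence just the translations. Two applications of Lemma \ref{lem:affine} give $\delta(Z)\le2$.

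If $R$ is abelian, then $\gamma$ acts on $R$, and on each $R/R^j$, as an affine map with a single cycle. An affine map of $\F_p^e$ of order $p^e$ is a unipotent matrix of size $e+1$, so $p^{e-1}\le e$. Thus $e\le1$, or $p=e=2$. Moreover $(\Z/4\Z)^2$ has no affine map of order $16$, since $2$-elements of $\mathrm{GL}_3(\Z/4\Z)$ have order at most $8$. So the subgroup of squares of $R$ is cyclic and has index at most $4$. This gives $\delta(Z)\le4$.

In general a point stabilizer in $R\langle\gamma\rangle$ is isomorphic to $R\langle\gamma\rangle/R$, so it is cyclic. Hence $R\langle\gamma\rangle$ is a product of two cyclic subgroups. By It\^o's theorem \cite{Ito}, a product of two abelian subgroups is metabelian. So $R$ is metabelian and $\delta(Z)\le8$.
\end{proof}

\begin{proposition}\label{prop:moments}
For each integer $Q$ there is an $s\ge22$ such that, whenever $n\ge s$ and $|L_{n-22}/L_{n+1}|\le Q$,
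\[
\E\Delta_n^4\ll_Q\log d,\qquad \E(\Delta_n^2\mid\cF_{n-s})=\nu_n\xi_{n-s}.
\]
\end{proposition}

\begin{proof}
Write $\Delta_n=\sum_\beta Z_\beta$, where $Z_\beta(g)$ is the number of fixed points in $\beta$ minus the number of fixed $L_n$-cosets in $\beta$. Then $|Z_\beta|\le Q$, and $Z_\beta=0$ unless $g\beta=\beta$. Call $\beta$ and $\beta'$ \emph{neighbours} if they are equal, or if $\delta_\beta(K(\beta'))>2$ or $\delta_{\beta'}(K(\beta))>2$. This relation is $G$-invariant. By Lemma \ref{lem:pairs} and double counting, each coset has $O_Q(1)$ neighbours.

Suppose that $\beta_1$ is a neighbour of none of $\beta_2,\beta_3,\beta_4$, which need not be distinct. The group
\[
M=[[K(\beta_2),K(\beta_3)],K(\beta_4)]
\]
fixes $\beta_2,\beta_3,\beta_4$ pointwise, and $\delta_{\beta_1}(M)\le22$ by Lemma \ref{lem:commutator}. By \eqref{eq:series} its orbits $O$ on $\beta_1$ are unions of $L_n$-cosets. On a coset $gM$, both counts in $Z_{\beta_1}$ therefore have mean $\sum_O|O\cap g^{-1}O|/|O|$. So $Z_{\beta_1}$ has mean zero on $gM$, while $Z_{\beta_2},Z_{\beta_3},Z_{\beta_4}$ are constant.

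Thus the only quadruples contributing to $\E(\Delta_n^4\mid\cF_{n-22})$ consist of fixed cosets, each a neighbour of another member. There are $O_Q(\xi_{n-22}^2)$ of them. Lemma \ref{lem:variance} now gives the first assertion. In the same way,
\begin{equation}\label{eq:local}
\E(\Delta_n^2\mid\cF_{n-22})=\sum_\beta\E(Y_\beta\mid\cF_{n-22}),\qquad Y_\beta=Z_\beta\sum_{\beta'\text{ neighbour of }\beta}Z_{\beta'}.
\end{equation}
Let $G_\beta$ be the setwise stabilizer of $\beta$, and $H\trianglelefteq G_\beta$ the pointwise stabilizer of the union of its neighbours. We claim that for $s$ large in terms of $Q$,
\begin{equation}\label{eq:full}
G_\beta=(K_{n-s}\cap G_\beta)H.
\end{equation}

Write $f=F\circ u\circ w$ according to the blocks $W\le L_{n-s}$. Let $z$ be the value of $w$ at the roots in $\beta$, let $x=u(z)$, and let $\Omega$ be the splitting field of $F(Y)-t$ over $\C(t)$. The fixed fields of $G_\beta$ and $K_{n-s}\cap G_\beta$ are $\C(z)$ and $\Omega(z)$. The fixed field $\Lambda$ of $H$ is the splitting field over $\C(z)$ of $\prod(Y-y_j)\in\C[z,Y]$, where $j$ runs through the neighbours of $\beta$. There are $O_Q(1)$ such roots, each $O(|z|)$ as $z\to\infty$. So the discriminant has degree $O_Q(1)$ in $z$, and $\Lambda/\C(z)$ has $O_Q(1)$ branch points.

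Over $x=\infty$, the extension $\Omega/\C(x)$ is unramified and $\C(z)/\C(x)$ is totally ramified. They are therefore linearly disjoint, and $\Lambda\cap\Omega(z)=E(z)$ for some field $\C(x)\subset E\subset\Omega$. Suppose that $E\ne\C(x)$. Being unramified at infinity, $E$ has at least two finite branch points, and $E(z)$ is branched at all their simple preimages under $u$. Write $u=u_1\circ u_2$, where $u_1$ corresponds to $L_{n-s}/L_{n-s+2}$. Then $u_1$ is not special, by \eqref{eq:series}, and $\deg u_2\ge2^{s-24}$. Lemma \ref{lem:RH} gives at least three simple preimages under $u_1$, and then more than $2^{s-24}$ under $u$. For large $s$ this contradicts $E(z)\subset\Lambda$. So $\Lambda\cap\Omega(z)=\C(z)$, which is \eqref{eq:full}.

We have $Y_\beta(gh)=Y_\beta(g)$ for $h\in H$. By \eqref{eq:full}, the mean of $Y_\beta$ given $\cF_{n-s}$ and the event $g\beta=\beta$ is thus equal to its mean $c$ given that event alone. By conjugation, $c$ does not depend on $\beta$. Now \eqref{eq:local} yields
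\[
\E(\Delta_n^2\mid\cF_{n-s})=c\,\E(\xi_{n-22}\mid\cF_{n-s})=c\,\xi_{n-s}.
\]
Taking expectations shows that $c=\nu_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $k=\log d$, so that $\ell\ll k$. Fix $\epsilon\in(0,1)$ and a large $Q$, and define
\[
\lambda_n^{-1}=\epsilon k+\frac12\sum_{n\le i<\ell}\nu_i,\qquad E_n=\E e^{-\lambda_n\xi_n}.
\]
Then $\lambda_n\asymp_\epsilon1/k$. Writing $\lambda=\lambda_{n+1}$, we have $\lambda-\lambda_n=\lambda\lambda_n\nu_n/2$. By Taylor's theorem and the martingale property,
\begin{equation}\label{eq:step}
E_{n+1}-E_n\le\frac{\lambda^2}2\E\big(\Delta_n^2e^{-\lambda\eta}\big)-\frac{\lambda\lambda_n}2\nu_n\E\big(\xi_ne^{-\lambda\xi_n}\big),
\end{equation}
where $\eta$ lies between $\xi_n$ and $\xi_{n+1}$. This is always $O_\epsilon(k^{-2})$.

Suppose that Proposition \ref{prop:moments} applies to $n$, and put $\xi'=\xi_{n-s}$. Since $\E(\eta-\xi')^2\ll s$, Cauchy--Schwarz and the proposition give
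\[
\E\big(\Delta_n^2e^{-\lambda\eta}\big)=\E\big(\Delta_n^2e^{-\lambda\xi'}\big)+O_Q(\lambda k^{1/2})
=\nu_n\E\big(\xi'e^{-\lambda\xi'}\big)+O_Q(\lambda k^{1/2}).
\]
The function $xe^{-\lambda x}$ has second derivative $O(\lambda)$ on $[0,\infty)$, so the martingale property lets us replace $\xi'$ by $\xi_n$ on the right at a cost of $O(\lambda s)$. Hence the right side of \eqref{eq:step} is $O_{\epsilon,Q}(k^{-5/2})$.

Since $\sum_n\log|L_{n-22}/L_{n+1}|\le23k$, the proposition applies to all but at most $s+23k/\log Q$ indices. As $1-E_0=\lambda_0+O_\epsilon(k^{-2})$, summation gives
\[
\alpha(f;a)\ge1-E_\ell\ge\lambda_0-O_\epsilon\Big(\frac1{k\log Q}\Big)-O_{\epsilon,Q}(k^{-3/2}).
\]
Finally $\lambda_0^{-1}\le m(f;a)/2+\epsilon k$. Let $d\to\infty$, then $Q\to\infty$, and then $\epsilon\to0$.
\end{proof}

\section{Constructing polynomials with small value sets}\label{sec:examples}

\begin{lemma}\label{lem:independent}
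Let $w\in\C[x]$ be nonconstant, with set of critical values $S$. Let $x_1,\dots,x_j$ be nonconstant elements of a function field $E$ in one variable over $\C$. Suppose that at each place at most one $x_i$ takes a value in $S$, and then takes it simply. Then the Galois group of $\prod_i(w(Y)-x_i)$ over $E$ is $\Mon(w)^j$.
\end{lemma}

\begin{proof}
The splitting field of $w(Y)-x_i$ over $\C(x_i)$ meets $E$ in an extension of $\C(x_i)$ with no finite branch point, hence in $\C(x_i)$. So the Galois group projects onto each factor. An inertia group at a place where $x_i\in S$ acts only on the $i$th factor, and the conjugates of these groups generate that factor.
\end{proof}

\begin{lemma}[Generic composition]\label{lem:compose}
Let $v,w\in\Z[x]$ be nonconstant. For all large integers $c$, the polynomial $f=v(w+c)$ satisfies
\[
\alpha(f;a)=1-\E\,(1-\alpha(w;a))^{\xi_{v,a}}\qquad\text{for every }a.
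\]
\end{lemma}

\begin{proof}
For large $c$, the polynomial $v$ maps the critical values of $w+c$ to distinct points, none of them a critical value of $v$. Lemma \ref{lem:independent} then applies to $w+c$ and the roots $x_i$ in the splitting field $E$ of $v(x)-t$. Given the restriction to $E$ of a random extension of $\sigma_a$, its numbers of fixed points above the various fixed $x_i$ are therefore independent copies of $\xi_{w,a}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:all}]
Put $g_1=x^5-5x$, $g_2=x^7-7x$ and $g_3=2T_6$. Write $g^{\circ i}$ for the $i$th iterate of $g$, and for $k\ge1$ set
\[
v_1=(g_1^{\circ2k})^4,\qquad v_2=(g_2^{\circ k})^6,\qquad v_3=(g_3^{\circ2k})^2.
\]
The product of their degrees is $48\cdot6300^k$. We claim the following lower bounds for $m(v_i;a)-1$.
\[
\begin{array}{c|cccc}
a\bmod12&1&5&7&11\\\hline
v_1&8k&8k&4k&4k\\
v_2&6k&2k&6k&2k\\
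v_3&10k&6k&6k&10k
\end{array}
\]

Let $g=x^{r+1}-(r+1)x$ with $r\in\{4,6\}$. Its critical values are the $r$ distinct numbers $r\omega$ with $\omega^r=1$. So $\Mon(g)$ is generated by transpositions and equals $S_{r+1}$, and $\Phi(x,y)=(g(x)-g(y))/(x-y)$ is irreducible. The critical values of the iterates of $g$ lie in $S=\{\omega g^{\circ j}(r):\omega^r=1,\ j\ge0\}$. As the sequence $g^{\circ j}(r)$ is strictly increasing, $g$ is injective on $S$ and $g(S)$ contains no critical value of $g$. Lemma \ref{lem:independent}, applied to the curve $\Phi=0$, shows that $\Phi(g^{\circ i}(x),g^{\circ i}(y))$ is irreducible. Now
\[
g^{\circ j}(x)^r-g^{\circ j}(y)^r=\prod_{\omega^r=1}\Big((x-\omega y)\prod_{0\le i<j}\Phi\big(g^{\circ i}(x),g^{\circ i}(\omega y)\big)\Big),
\]
and $\sigma_a$ fixes $(j+1)(a-1,r)$ of these factors. This gives the first two rows.

For the third, put $\Phi_b=x^2-bxy+y^2+b^2-4$. Then
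\[
g_3(x)^2-g_3(y)^2=4\big(T_{12}(x)-T_{12}(y)\big)=4(x^2-y^2)\prod_{b\in\{0,\pm1,\pm\sqrt3\}}\Phi_b(x,y).
\]
So $\Phi_b(g_3^{\circ i}(x),g_3^{\circ i}(y))$ divides $v_3(x)-v_3(y)$ for $0\le i<2k$. The critical values of the iterates of $g_3$ are real and of absolute value at least $4$. If one coordinate on the conic $\Phi_b=0$ takes such a value, there are two distinct nonreal values of the other. By Lemma \ref{lem:independent}, our factors are irreducible. Since $\sigma_a$ fixes $\sqrt3$ when $a\equiv\pm1\pmod{12}$, the claim follows.

Starting from $w=x$, apply Lemma \ref{lem:compose} $n$ times with each of $v_1,v_2,v_3$. A step with $v_i$ replaces $q=\alpha(w;a)$ by
\[
1-\E(1-q)^{\xi_{v_i,a}}=q-\tfrac12(m(v_i;a)-1)q^2+O_k(q^3).
\]
The left side is less than $q$ on $(0,1]$, so $q\to0$, and $1/q$ increases by $(m(v_i;a)-1)/2+O_k(q)$ at each step. Every column of the table has sum at least $16k$. We obtain $f$ of degree $(48\cdot6300^k)^n$ with $\alpha^+(f)^{-1}\ge(8k-o(1))n$ as $n\to\infty$. Take $n$ maximal with $\deg f\le d$, and let $d\to\infty$ and then $k\to\infty$.
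\end{proof}

\section{Proof of Theorem \ref{thm:average}}\label{sec:average}

We may assume that $y=\log d$ is large. Let $a$ be Haar distributed in $\widehat\Z^\times$. For $u\ge1$ put $\Theta(u)=u\log_1u\log_2u\cdots$. We must show that the minimum of $\E_a\alpha(f;a)$ has order $\Pi/y$, where
\[
\Pi=\Theta(\log\log y)^2/(\log y)^2.
\]
We have $\Theta(u)=u\Theta(\log u)$ for $u\ge e$, and $0\le u\Theta'(u)/\Theta(u)\le3$ wherever the derivative exists. Hence for large $u$,
\begin{equation}\label{eq:theta}
u'=\log u+O(\log\log u)\ \Longrightarrow\ \frac{u\,\Theta(u')}{\Theta(u)}=1+O\Big(\frac{\log\log u}{\log u}\Big).
\end{equation}
If we iterate $u\mapsto u'$, stopping when $u$ falls below a large threshold, these errors have bounded sum.

\subsection{The lower bound}
Let $\cB(z)$ be the set of squarefree $b=p_1\cdots p_j$, including $b=1$, with $5\le p_1<\dots<p_j\le z$ and $p_1\cdots p_{i-1}\le\log p_i$ for every $i$. This set is closed under taking divisors, and its members are at most $z^2$. So $V(z)=\sum_{b\in\cB(z)}1/b$ satisfies
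\[
V(z)\ge\sum_{5\le p\le z}\frac{V(\sqrt{\log p})}p.
\]
Put $v(u)=V(\exp\exp u)$, and keep only the primes with $\log\log p\ge u/\log u$. By Mertens' theorem, $v(u)\ge(1-2/\log u)\,u\,v(\log u-2\log\log u)$ for large $u$. Iterating and using \eqref{eq:theta} gives $v(u)\gg\Theta(u)$.

Let $2\le\deg f\le d$, and let $\mathcal P$ be the set of primes $p\ge5$ that are at most $y$ or divide $\deg f$. Let $\mathcal E$ be the event that $a\equiv5\pmod{72}$ and that the $\mathcal P$-parts $b,b'$ of $a-1,a+1$ both lie in $\cB(y)$. A given coprime pair $b,b'\in\cB(y)$ arises in this way with probability
\[
\frac1{24}\prod_{p\in\mathcal P}\frac{p-3}{p-1}\prod_{p\mid bb'}\frac{p-1}{p(p-3)}.
\]
The first product is $\gg(\log y)^{-2}$, since $\mathcal P$ contains at most $y$ primes exceeding $y$. Each factor of the second lies in $[1/p,2/p]$. As $\cB(y)$ is closed under divisors, the non-coprime pairs contribute at most $V(y)^2\sum_{p\ge5}p^{-2}\le V(y)^2/2$ to $\sum1/(bb')$. For the same reason, removing a prime from $b$ or $b'$ leaves an admissible pair. Thus
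\[
\prob(\mathcal E)\gg\Pi,\qquad\prob(p\text{ divides }bb'\mid\mathcal E)\le4/p.
\]
For a divisor $m\ge2$ of $\deg f$ we have, on $\mathcal E$,
\[
(a\pm1,m)\le6\Big(1+\sum_{p\mid(bb',m)}p\log p\Big),
\]
and the conditional mean of the right side is $O(\log m)$. Theorem \ref{thm:count}(1) gives $\E(m(f;a)\mid\mathcal E)\ll y$. By \eqref{eq:CS} and Jensen's inequality,
\[
\alpha(f)\ge\frac{\prob(\mathcal E)}{\E(m(f;a)\mid\mathcal E)}\gg\frac\Pi y.
\]

\subsection{The upper bound}
Let $J$ be maximal with $2^J\le\sqrt y$. For $1\le j\le J$ put
\[
M_j=\operatorname{lcm}(1,\dots,2^j),\qquad n_j=\Big\lfloor\frac{cy}{j^22^j}\Big\rfloor,\qquad h_j=\max_\pm\,(a\pm1,M_j)\ge2.
\]
Starting from $w=x$, apply Lemma \ref{lem:compose} $n_1$ times with $v=T_{M_1}$, then $n_2$ times with $v=T_{M_2}$, and so on. Since $\log M_j\ll2^j$, the result $f$ has degree at most $d$ if $c$ is a small absolute constant.

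The coset attached to $T_{M_j}$ consists of the maps $x\mapsto\pm ax+b$ of $\Z/M_j\Z$. A proportion at least $1/(2h_j)$ of them have exactly $h_j$ fixed points. A step from $q$ to $q'$ therefore satisfies
\[
q-q'=\E\big((1-q)^\xi-1+q\xi\big)\ge\frac{(1-q)^{h_j}-1+qh_j}{2h_j}\gg q\min(1,qh_j),
\]
so that $1/q'-1/q\gg\min(1/q,h_j)$. After the first $n_1$ steps we have $1/q\gg y$. Consequently $\alpha(f;a)^{-1}\gg n_j\min(y,h_j)$ for every $j$, and
\begin{equation}\label{eq:R}
\alpha(f;a)\ll\frac1{yR(a)}+y^{-4/3},\qquad R(a)=\max_j\frac{h_j}{j^22^j}\ge1.
\end{equation}

Suppose that $R(a)\le H$. Factor either of the numbers $(a\pm1,M_J)$ into powers of distinct primes $q_1<q_2<\cdots$. If $2^{j-1}<q_i\le2^j$, then $q_1\cdots q_i\le h_j\le Hj^22^j$. Thus, for a large absolute constant $C$,
\begin{equation}\label{eq:sparse}
q_1\cdots q_{i-1}\le CH(\log q_i)^2\quad\text{for every }i.
\end{equation}
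Let $\kappa$ be multiplicative with $\kappa(p^e)=p^{-e}(1+8/p)$. Computing one prime at a time, we find
\[
\prob\big((a-1,M_J)=b,\ (a+1,M_J)=b'\big)\ll\kappa(b)\kappa(b')/(\log y)^2.
\]
Let $V_H(z)$ be the sum of $\kappa(b)$ over all $b=q_1q_2\cdots$ satisfying \eqref{eq:sparse} with every $q_i\le z$. Trivially $V_H(z)\ll\log z$. Removing the largest $q_i$ gives
\[
V_H(z)\le(\log\log z+O(1))\,V_H\big(CH(\log z)^2\big).
\]
At $z_0=e^{CH}$ these two bounds give $V_H(z_0)\ll(\log2H)^2$. For $z\ge z_0$ the argument on the right is at most $(\log z)^3$. In the variable $u=\log\log z$ this is the step $u\mapsto\log u+\log3$, so \eqref{eq:theta} gives
\[
V_H(y)\ll\Theta(\log\log y)(\log2H)^2.
\]
Hence $\prob(R(a)\le H)\ll\Pi(\log2H)^4$. Summing over dyadic $H$ in \eqref{eq:R}, we obtain $\alpha(f)\ll\Pi/y$. This proves Theorem \ref{thm:average}.

\section{From the inverse sieve conjecture to the optimal larger sieve}\label{sec:sieve}

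The following is \cite[Conjecture 4.1]{Sha}.

\begin{conjecture}[Inverse sieve conjecture]\label{conj:inverse}
Let $\epsilon>0$, and let $X\subset[N]$ satisfy
\[
\sum_{p\le Q}\frac{|X\bmod p|}p\le(1-\epsilon)\pi(Q)\quad\text{for all }Q\ge N^\epsilon.
\]
Then either $|X|\ll_\epsilon N^\epsilon$, or $|X\cap h([N])|\ge|X|/C$ for some $h\in\Q[x]$ with $2\le\deg h\le C$ and height at most $N^C$. Here $C$ depends only on $\epsilon$.
\end{conjecture}

We also need a count of values that is uniform in the coefficients. Bounds of this kind go back to Konyagin and Steger \cite{KS}, and we include a proof.

\begin{lemma}\label{lem:values}
Let $F\in\Q[x]$ have degree $e\ge1$, and let $A$ be a positive integer with $AF\in\Z[x]$. The number of $n\in\Z$ with $F(n)\in[N]$ is $O_e(N^{1/e}+e^{\omega(A)})$, where $\omega(A)$ is the number of primes dividing $A$.
\end{lemma}

\begin{proof}
For $p\mid A$, the set $\{x\in\C_p:|F(x)|_p\le1\}$ is a disjoint union of at most $e$ closed discs. So its intersection with $\Z_p$ is a disjoint union of at most $e$ classes $c+p^j\Z_p$ with $F(c+p^jx)\in\Z_p[x]$. If one of these polynomials has unit leading coefficient, then its class is the only one.

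By the Chinese remainder theorem, $\{n:F(n)\in\Z\}$ is a union of at most $e^{\omega(A)}$ progressions. On each, $F$ becomes an integer polynomial, and the leading coefficients $b$ of these polynomials satisfy
\[
\sum|b|^{-1/e}\le\prod_{p\mid A}\max(1,ep^{-1/e})\ll_e1.
\]
Such a polynomial has absolute value at most $N$ only within distance $(N/|b|)^{1/e}$ of a root. The lemma follows on summing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Write $D=D(\alpha)$. For the lower bound take $X=f(\Z)\cap[N]$, where $f\in\Z[x]$ has degree $D$, positive leading coefficient and $\alpha^+(f)\le\alpha$.

For the upper bound we follow the iteration in \cite[Section 4]{Sha}, with Lemma \ref{lem:reduction} in place of the second moment estimate used there. If $F\in\Q[x]$ has degree $1\le e<D$, then $\alpha^+(F)>\alpha$, and $\alpha^+(F)$ is a multiple of $1/e!$. So $\alpha^+(F)\ge\alpha+2\eta$ for some $\eta=\eta(\alpha)>0$. Put $\epsilon=\eta/(2D)$, and let $N$ be large.

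Suppose that we have $F$ of degree $e<D$ and height $N^{O(1)}$, and a set $Y\subset[N]$ with $F(Y)\subset X$ and $|Y|\gg|X|$. Initially $F=x$ and $Y=X$. Choose $a$ with $\alpha(F;a)=\alpha^+(F)$. By Lemma \ref{lem:reduction} and \eqref{eq:ill}, for all but $O(\log N)$ primes $p\equiv a\pmod e$, at least $\eta p$ values of $F$ modulo $p$ lie outside $X\bmod p$. For these primes $|Y\bmod p|\le(1-\eta)p$. By the prime number theorem in progressions, $Y$ satisfies the hypothesis of Conjecture \ref{conj:inverse}.

If $|Y|\ll N^\epsilon$ we are done. Otherwise let $h$ be the polynomial provided by the conjecture, and replace $F$ by $F\circ h$ and $Y$ by $\{n\in[N]:h(n)\in Y\}$. The degree at least doubles, so after $O(1)$ steps we reach $D\le e\ll1$. The denominator $A$ of $F$ is $N^{O(1)}$, so $e^{\omega(A)}=N^{o(1)}$. Lemma \ref{lem:values} gives $|X|\ll|Y|\ll N^{1/D}$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

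\subsection{Individual degrees}
Let $\deg f=d\ge2$, and let $\Omega(d)$ count the prime factors of $d$ with multiplicity. A proportion $\gg(\phi(d)/d)^2$ of the classes $a$ have $(a\pm1,d)\le12$. For these, Lemma \ref{lem:layers} shows that each layer carries $O(1)$ fixed suborbits. There are at most $\Omega(d)$ layers, so
\[
\alpha(f)\gg\frac{(\phi(d)/d)^2}{\Omega(d)},\qquad\alpha^+(f)\gg\frac1{\Omega(d)}.
\]
These bounds are stronger than Theorems \ref{thm:average} and \ref{thm:all} when $d$ has few prime factors.

\subsection{The first values of $D(\alpha)$}
Shao's bounds give $\alpha(f)\ge1/2$ in prime degree and $\alpha(f)\ge3/8$ in degree $4$ \cite[Theorem 1.4 and Proposition 6.3]{Sha}. The polynomials $x^2$, $(x^2+1)^2$ and $T_6$ have $\alpha^+=1/2$, $3/8$ and $1/3$ respectively. Hence $D(\alpha)$ equals $2$ on $[1/2,1)$, $4$ on $[3/8,1/2)$ and $6$ on $[1/3,3/8)$. For $\alpha=1/3$, Conjecture \ref{conj:inverse} thus replaces Gallagher's bound $N^{1/3+o(1)}$ by $O(N^{1/6})$, which is attained.

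\end{document}
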